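\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Strongly regular vertex operator algebras\\ without real forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract} We answer a question of Mason by constructing strongly regular vertex operator algebras which have no real form. One of them, of central charge $200/221$, is not isomorphic to its complex conjugate. Another is isomorphic to its conjugate but has no antilinear involution. Both belong to a family of simple current extensions built from ternary codes and exceptional extensions of $W_3$ minimal models. We determine exactly which members of this family have real forms.

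\section{Introduction}

Every complex semisimple Lie algebra has a real form. The closest analogues of these Lie algebras among vertex operator algebras are the {\em strongly regular} ones, namely those which are simple, self-contragredient, rational, $C_2$-cofinite and of CFT type. Mason asked in [M, Problem 1] whether a strongly regular vertex operator algebra always has a real form. The familiar examples suggest that it should. The central charge is rational [DLM3]. Lattice theories have integral forms (see [DG]), and rational affine algebras and principal $W$-algebras are defined over $\mathbb Q$. Unitary vertex operator algebras have real forms by definition [DL], and simple extensions of CFT type of completely unitary ones are again unitary [CGGH].

In this paper we show that the answer is negative, and that both possible obstructions occur. There are infinitely many strongly regular vertex operator algebras which are not isomorphic to their complex conjugates. There is also one which is isomorphic to its conjugate and still has no real form (Theorem \ref{main}). The second phenomenon is known for nilpotent Lie algebras [BGG]. We are not aware of an earlier strongly regular example of either kind.

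The building blocks are extensions $U(q)$ of the $W_3$ minimal models with parameters $(12,q)$. They are analogues of the conformal embedding of $\mathfrak{sl}_3$ at level $9$ into $E_6$ at level $1$. Each $U(q)$ has two simple currents $J$ and $J^2$ of order three, which are isomorphic as $W_3$-modules. We tell them apart by a numerical invariant, whose two values are the roots of a real quadratic polynomial. The roots are non-real if $q\equiv\pm1 \pmod{12}$, and are real and distinct if $q\equiv\pm5\pmod{12}$. So every antilinear automorphism of $U(q)$ interchanges $J$ and $J^2$ in the first case and fixes them in the second. If one algebra of each kind is taken and their tensor product is extended by $J\otimes J$, no antilinear automorphism survives.

The closest earlier work concerns fusion categories. Fields of definition and Galois conjugates of exotic fusion categories were studied in [MS] and [EG], and Yang [Y] recently showed that a Galois conjugate of a near-group category can fail to have a Hermitian structure. Gannon [G] pointed out that quantum subgroups pass to Galois conjugate categories, and hence to $W$-algebras. For the embedding into $E_6$, Evans and Pugh [EP, Theorem 12.1] found two inequivalent systems of Ocneanu cells. Our invariant is a basis-free way of recording that twofold ambiguity. What we add is its behavior under Galois conjugation and under antilinear automorphisms of vertex operator algebras.

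The contents of the sections are as follows. Section 2 collects the facts about conjugation and extensions which we need. In Section 3 we show that a ribbon category with the level $9$ fusion rules of $\mathfrak{sl}_3$ and suitable twists is a Galois conjugate of the standard one. In Section 4 we define and compute the invariant. In Section 5 these results are applied to $W$-algebras. We attach a strongly regular vertex operator algebra to every isotropic ternary code, solve the isomorphism and reality problems for these algebras, and give the examples.

\section{Conjugation and extensions}

In this section we recall the relation between extensions and commutative algebras, and describe how it interacts with antilinear maps.

All isomorphisms of vertex operator algebras, linear or antilinear, preserve the products $u_nv$, the vacuum and the conformal vector. The {\em complex conjugate} $\overline V$ of $V$ is the conjugate vector space with the same products. A {\em real form} of $V$ is a real vertex subalgebra $V_{\mathbb R}$ containing ${\bf 1}$ and $\omega$ such that $V=V_{\mathbb R}\oplus iV_{\mathbb R}$. Thus $V\cong\overline V$ if and only if $V$ has an antilinear automorphism, and $V$ has a real form if and only if it has one of order two.

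We follow [EGNO] for the language of tensor categories. A {\em simple current} is an invertible simple module. A {\em connected \'etale algebra} is a commutative separable algebra $A$ with $\dim\Hom(1,A)=1$; it is simple as a module over itself. Extensions of $V$ always have the same conformal vector as $V$. We use the following known results.

\begin{thm}\label{known}
Let $V$ be strongly regular.

(1) {\rm [H]} The category $\Rep V$ of $V$-modules is a modular tensor category with twist $\theta=e^{2\pi iL(0)}$.

(2) {\rm [HKL, Theorems 3.2 and 3.4], [CKM, Theorem 3.65]} Extensions $U$ of $V$ are the same as nonzero commutative algebras $A$ in $\Rep V$ with $\theta_A=1$. The braided tensor category $\Rep U$ is the category of local $A$-modules.

(3) {\rm [CMSY, Theorem 1.1]} A simple extension of $V$ of CFT type is strongly regular.
\end{thm}

Let $\phi$ be a linear or antilinear automorphism of $V$. For a $V$-module $M$, let $\phi_*M$ be the space $M$ or $\overline M$ respectively, on which $v\in V$ acts by $Y_M(\phi^{-1}v,z)$.

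\begin{lem}\label{transport}
Let $V$ be strongly regular.

(1) The functor $\phi_*$ is a tensor autoequivalence of $\Rep V$. It is linear and preserves the braiding if $\phi$ is linear. It is antilinear and reverses the braiding if $\phi$ is antilinear.

(2) Let $U$ be an extension of $V$ with algebra $A$. The extensions $\tilde\phi$ of $\phi$ to $U$ are the algebra isomorphisms $\phi_*A\to A$. Each induces an autoequivalence $\Phi$ of the category of left $A$-modules, with coherent isomorphisms $\Phi(M\otimes N)\cong\Phi(M)\otimes\phi_*N$ for $N\in\Rep V$. On $U$-modules, $\Phi$ agrees with $\tilde\phi_*$.
\end{lem}

\pf The linear case of (1) is transport of structure, so let $\phi$ be antilinear. Conformal weights are rational [DLM3], so intertwining operators involve only real powers of $z$. The coefficients of an intertwining operator among modules $M_i$ therefore define one among the $\phi_*M_i$. By the universal property, $\phi_*$ preserves tensor products.

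The associativity isomorphism is characterized by the equality of products ${\cal Y}_1(u,r_1){\cal Y}_2(v,r_2)$ with iterates ${\cal Y}^1({\cal Y}^2(u,r_1-r_2)v,r_2)$, where $r_1>r_2>r_1-r_2>0$ are real and real logarithms are used (see [CKM]). Complex conjugation preserves these equalities. The braiding is given by $e^{zL(-1)}{\cal Y}(\cdot,e^{\pi i}z)$, and conjugation replaces $e^{\pi i}$ by $e^{-\pi i}$. This proves (1).

The multiplication of $A$ and its action on local modules are given by the vertex operators. Hence $\phi_*A$ is the algebra of the extension $U$ or $\overline U$, with $V$ embedded through $\phi^{-1}$, and (2) follows. \qed

Simple current extensions go back to [SY] and [DLM1]. We need the following standard case.

\begin{lem}\label{sce}
Let $V$ be strongly regular, and let $\{J^\gamma\}_{\gamma\in C}$ be a group of simple currents of odd order. Suppose that $J^\gamma$ has positive integral weights for $\gamma\ne0$. Then $\bigoplus_{\gamma}J^\gamma$ has a structure of simple extension of $V$, unique up to an isomorphism which is the identity on $V$. This extension is strongly regular.
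\end{lem}

\pf The dimensions of the $J^\gamma$ are $\pm1$ and are multiplicative, so they equal $1$. The twists are trivial, and hence so is the quadratic form $\gamma\mapsto c_{J^\gamma,J^\gamma}$. By [EGNO, Section 8.4], the $J^\gamma$ generate the category of $C$-graded vector spaces with trivial associativity and braiding. A simple commutative algebra structure on $\bigoplus J^\gamma$ is then a symmetric $2$-cocycle on $C$ with values in $\C^*$, and every such cocycle is a coboundary. Now apply Theorem \ref{known}. \qed

\section{Galois conjugates at level nine}

In this section we prove a special case of the reconstruction theorem of Kazhdan and Wenzl [KW], in a form which keeps track of the braiding and the twists. The methods are those of [W] and [Bl].

Write weights of $\mathfrak{sl}_3$ in the basis of fundamental weights. Set
$$P=\{(r,s)\in\Z_{\ge0}^2\mid r+s\le9\},\qquad
\nu(\lambda)=\tfrac32(\lambda,\lambda+2\rho).$$
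Explicitly, $\nu(r,s)=r^2+rs+s^2+3r+3s$. Note that
\begin{equation}\label{regular}
(\lambda+\rho,\alpha)\not\equiv0\pmod{12}\quad\mbox{for every $\lambda\in P$ and every root $\alpha$.}
\end{equation}

\begin{de}
Let $\zeta$ be a primitive $36$th root of unity. A {\em category of type $\zeta$} is a ribbon fusion category over $\C$ whose simple objects $X_\lambda$ $(\lambda\in P)$ obey the level $9$ fusion rules of $\mathfrak{sl}_3$ and have twists $\zeta^{\nu(\lambda)}$.
\end{de}

The module category $\cal C$ of the simple affine vertex operator algebra $L_9(\mathfrak{sl}_3)$ has type $\zeta_0=e^{2\pi i/36}$.

Let $\D$ be any category of type $\zeta$. We may assume that it is strict. Put $X=X_{(1,0)}$, $d=\dim X$ and $c=c_{X,X}$. Let $c_k$ denote $c$ acting on the factors $k$ and $k+1$ of $X^{\otimes n}$.

\begin{lem}\label{eigen}
The braiding $c$ acts by $a=\zeta$ on $X_{(2,0)}$ and by $b=-\zeta^{-2}$ on $X_{(0,1)}$. Moreover $d=1+\zeta^3+\zeta^{-3}$.
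\end{lem}

\pf Let $a,b$ be the two eigenvalues. The twists give $a^2=\zeta^2$ and $b^2=\zeta^{-4}$. On the plane $\Hom(X_{(1,1)},X^{\otimes3})$ the operator $c_1$ has eigenvalues $a,b$. The operator $\Delta=c_1c_2c_1$ conjugates $c_1$ to $c_2$, and $\Delta^2=\zeta^{9-12}$.

If $\Delta$ were scalar on this plane, then $\Delta=c_1^3$ and $a^6=b^6$, which is false. So the eigenvalues of $\Delta$ are opposite, and $(ab)^3=\det\Delta=-\zeta^{-3}$. Hence $(a,b)=\pm(\zeta,-\zeta^{-2})$.

Since $\dim X_{(2,0)}=d^2-d$ and $\Tr c^{\pm1}=\zeta^{\pm4}d$, we have
$$\zeta^{4}=a(d-1)+b,\qquad \zeta^{-4}=a^{-1}(d-1)+b^{-1}.$$
With the minus sign, $d-1$ would equal both $\zeta^{-3}-\zeta^3$ and its negative, which is impossible. The plus sign gives the stated value of $d$. \qed

\begin{lem}\label{full}
The algebra $\End(X^{\otimes n})$ is generated by $c_1,\dots,c_{n-1}$.
\end{lem}

\pf Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the weights of the vector representation. A {\em path} is a sequence $0=\lambda_0,\lambda_1,\dots,\lambda_n$ in $P$ whose steps are among the $\epsilon_i$. The paths ending at $\lambda$ index a basis of $\Hom(X_\lambda,X^{\otimes n})$. Put $m_1=1$ and $m_{k+1}=c_km_kc_k$. If the $k$th step of a path is $\epsilon_i$, the double braiding $m_k$ acts on its basis vector by
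$$\zeta^{\nu(\lambda_k)-\nu(\lambda_{k-1})-4}=\zeta^{3(\lambda_{k-1}+\rho,\epsilon_i)-3}.$$
By (\ref{regular}) these numbers are distinct for distinct $i$. Hence the idempotent of each path is a polynomial in the $m_k$, with coefficients depending only on $\zeta$.

Suppose that two paths differ only in $\lambda_k$, which is $\lambda+\epsilon_i$ in the first and $\lambda+\epsilon_j$ in the second. Their vectors span a $c_k$-stable plane. Put $s=(\lambda+\rho,\epsilon_i-\epsilon_j)$. If the first vector were an eigenvector of $c_k$, then $m_{k+1}=c_km_kc_k$ would give $\zeta^{-3s-1}\in\{a^2,b^2\}$, that is, $s\equiv\pm1\pmod{12}$. This contradicts (\ref{regular}) for $\lambda+\epsilon_i$ or $\lambda+\epsilon_j$. The same applies to the second vector. So the algebra generated by the $c_k$ contains both matrix units between the two paths.

Finally, label the $t$th step equal to $\epsilon_i$ by $(i,t)$. The paths of given length and endpoint are the linear extensions of the partial order generated by
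$$(i,t)<(i,t+1),\qquad (1,t)<(2,t)<(3,t)<(1,t+9)$$
on the labels which occur. Any two linear extensions of a finite poset are connected by adjacent transpositions. We therefore obtain all matrix units. \qed

\begin{prop}\label{galois}
Let $\sigma$ be an automorphism of $\C$ with $\sigma(\zeta_0)=\zeta$. Then there is a $\sigma$-semilinear ribbon equivalence ${\cal C}\to\D$ which preserves the labels $\lambda$.
\end{prop}

\pf Extending the scalars of $\cal C$ along $\sigma$ gives a category of type $\zeta$. So it is enough to show that $\D$, with its labels, is determined by $\zeta$.

Choose $u:1\to X^{\otimes3}$ and $u':X^{\otimes3}\to1$ with $u'u=1$. Consider linear combinations of ribbon graphs whose strands are colored by $X$ and whose coupons are colored by $u$ or $u'$. They can be evaluated in $\D$ [T, Theorem I.2.5]. Every morphism $X^{\otimes m}\to X^{\otimes n}$ arises in this way. Indeed, it is zero unless $m\equiv n\pmod 3$, and then $u$ and $u'$ reduce us to the case $m=n$ of Lemma \ref{full}.

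A closed graph has equally many coupons of the two kinds. After an isotopy they occur in pairs $uu'$. Now $uu'$ is a path idempotent, so it is a combination of braids with coefficients depending only on $\zeta$. The graph thus becomes a combination of framed links. The value of a link is determined by the relation $(c-a)(c-b)=0$, the twist $\zeta^4$ and the loop value $d$. By Lemma \ref{eigen}, the value of a closed graph depends only on $\zeta$.

The trace pairing in $\D$ is nondegenerate. Hence a combination $f$ of graphs evaluates to zero if and only if the closure of $gf$ has value zero for every graph $g$. It follows that the full subcategory of tensor powers of $X$, with its braiding and twist, depends only on $\zeta$. Its completion under sums and summands is $\D$, and the path idempotents determine the labels. \qed

\section{An invariant of two simple currents}

In this section we study the algebra coming from the conformal embedding $L_9(\mathfrak{sl}_3)\subset L_1(E_6)$. We attach a number to each of its two nontrivial simple currents and decide when these numbers are real.

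\begin{lem}\label{algebra}
Let $\D$ be a category of type $\zeta$. The object
\begin{equation}\label{A}
A=X_{(0,0)}\oplus X_{(4,1)}\oplus X_{(1,4)}\oplus X_{(4,4)}\oplus X_{(9,0)}\oplus X_{(0,9)}
\end{equation}
has a structure of connected \'etale algebra, unique up to isomorphism. This algebra has trivial twist and no nontrivial automorphism. Its simple local modules $A,J,J^2$ form a group of order three, and as objects of $\D$,
\begin{equation}\label{J}
J\cong J^2\cong X_{(2,2)}\oplus X_{(5,2)}\oplus X_{(2,5)}.
\end{equation}
\end{lem}

\pf By Proposition \ref{galois} we may take $\D={\cal C}$ and $A=L_1(E_6)$. For the branching rules and the uniqueness see [G, Section 2.2, Table 2.1 and Theorem 5.2].

An automorphism of $A$ is determined by an automorphism of the Lie algebra $E_6$ which fixes $\mathfrak{sl}_3$ pointwise. It acts on the two mutually dual $35$-dimensional summands by scalars $\mu$ and $\mu^{-1}$. The fixed subalgebra of a semisimple automorphism of $E_6$ has rank $4$ or $6$, so it is not $\mathfrak{sl}_3$. Hence $\mu=1$. \qed

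We recall some facts from [KO] and [DMNO, Section 3]. The left $A$-modules form a spherical fusion category $\D_A$. We write its product by juxtaposition and its trace as $\Tr$. The tensor functor $F(N)=A\otimes N$ preserves duals and partial traces, and $M\otimes N=MF(N)$ for $M\in\D_A$. There are half-braidings
$$\beta_{N,M}:F(N)M\longrightarrow MF(N),$$
natural and multiplicative in $N\in\D$ and $M\in\D_A$. For free $M$ they are given by the braiding of $\D$ or its reverse.

Let $Z\in\{X,X^*\}$ and $K\in\{J,J^2\}$. Write $Z\otimes Z=Z^*\oplus S_Z$, and let $e_Z$ be the projection onto $Z^*$. Set
$$R=F(X_{(1,1)}),\qquad T=F(S_Z^*),\qquad M_l=K^l\otimes Z^*\quad(l\in\Z/3\Z).$$
As $K$ has order three, $\dim K=1$. So $\dim R=d^2-1$, $\dim T=d^2-d$ and $\dim M_l=d$. By Lemma \ref{eigen}, $d=1\pm\sqrt3$.

\begin{lem}\label{graph}
(1) The modules $R$, $T$ and $M_l$ are simple, the $M_l$ are pairwise nonisomorphic, $KR\cong R$ and $KT\cong T$.

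(2) $T\otimes Z$ contains each $M_l$ exactly once, and $M_l\otimes Z\cong K^l\oplus R$.

(3) $T\otimes Z^*$ contains $R$ exactly twice and contains no $K^l$.
\end{lem}

\pf We have $\Hom_A(F(N),K^l\otimes N')=\Hom(N\otimes N'^*,K^l)$. Since (\ref{A}) and (\ref{J}) are self-dual, we may take $Z=X$, so that $S_Z^*=X_{(0,2)}$. The assertions are then read off from (\ref{A}), (\ref{J}) and the products
\begin{align*}
(0,1)\otimes(1,0)&=(0,0)+(1,1),\\
(1,1)\otimes(1,1)&=(0,0)+2(1,1)+(3,0)+(0,3)+(2,2),\\
(0,2)\otimes(2,0)&=(0,0)+(1,1)+(2,2),\\
(0,2)\otimes(0,1)&=(1,1)+(0,3),\\
(0,3)\otimes(1,1)&=(1,1)+(0,3)+(2,2)+(1,4).
\end{align*}
The first three lines give (1) and the formula for $M_l\otimes Z$. The third and fourth give the multiplicity of $M_l$ in $T\otimes Z$. The second, fourth and fifth give (3). \qed

Let $f_l$ be the projection of $T\otimes Z$ onto $M_l$. On $T\otimes Z\otimes Z$ consider the idempotents
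$$E=1\otimes e_Z,\qquad Q_l=f_l\otimes1.$$
By Lemma \ref{graph}, the space $H=\Hom_A(R,\operatorname{im}E)$ has dimension two. Put $\kappa=d/(d^2-1)$, which is real. Let $P_l$ be the operator induced on $H$ by $\kappa^{-1}EQ_lE$.

\begin{de}\label{tau}
We set $\tau(Z,K)=\tr_H(P_0P_1P_2)$.
\end{de}

By the next lemma this is a triple product of the kind which Bargmann [Ba] used to distinguish unitary from antiunitary symmetries.

\begin{lem}\label{angles}
Each $P_l$ is an idempotent of rank one, and $\tr_H(P_lP_m)=1/d$ for $l\ne m$.
\end{lem}

\pf The only simple module occurring in the images of both $E$ and $Q_l$ is $R$. So for any nonempty product $w$ of operators $EQ_lE$ we have
\begin{equation}\label{traces}
\Tr w=(d^2-1)\tr_Hw.
\end{equation}
The right partial trace of $e_Z$ is a scalar operator on $Z$ of trace $\dim Z^*=d$, so it is the identity. Therefore $\Tr(EQ_l)=\Tr f_l=d$, and $\tr_HP_l=1$. Since $R$ occurs once in the image of $Q_l$, the rank of $P_l$ is at most one. This proves the first assertion.

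In $\D$ the object $S_Z^*\otimes Z$ is the sum of $Z^*$ and one other simple object, and $f_0$ is the image under $F$ of the projection onto $Z^*$. Thus $EQ_0E$ comes from $\D$, and so does its right partial trace $B\in\End_A(T\otimes Z)$. It follows that
$$B=xf_0+y(1-f_0)$$
for some scalars $x,y$. By (\ref{traces}),
$$\Tr B=d,\qquad \Tr(Bf_0)=\Tr(EQ_0EQ_0)=(d^2-1)\kappa^2=d\kappa.$$
Also $\Tr(1-f_0)=d(d^2-d-1)\neq0$. Hence
$$y=\frac{1-\kappa}{d^2-d-1}=\frac1{d^2-1}.$$
For $l\ne0$ we have $f_0f_l=0$, so $\Tr(EQ_0EQ_l)=\Tr(Bf_l)=yd=\kappa$. By (\ref{traces}),
$$\tr_H(P_0P_l)=\frac{\kappa}{\kappa^2(d^2-1)}=\frac1d.$$

Left multiplication by $K$ is an autoequivalence of $\D_A$ which commutes with the right action of $\D$. It fixes $R$ and $T$ and sends $M_l$ to $M_{l+1}$. Therefore $\tr_H(P_1P_2)=\tr_H(P_0P_1)$. \qed

\begin{lem}\label{dual}
We have $\tau(Z,K)=\tau(Z^*,K)$.
\end{lem}

\pf We use primes for the data attached to $(Z',K)$, where $Z'=Z^*$. Then $T^*\cong T'$ and $M_l^*\cong M'_{-l}$. Passing to dual morphisms preserves traces and reverses products. On $(T\otimes Z\otimes Z)^*=F(Z')F(Z')T'$ we have
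$$E^*=F(e_{Z'})\otimes1,\qquad Q_l^*=1\otimes f_l^*,$$
where $f_l^*$ is the projection of $F(Z')T'$ onto its summand $M'_{-l}$. Consider the isomorphism
$$\Theta=\beta_{Z',T'F(Z')}\circ(1\otimes\beta_{Z',T'})
=(1\otimes\beta_{Z',F(Z')})\circ\beta_{Z'\otimes Z',T'}$$
onto $T'\otimes Z'\otimes Z'$. The first expression and naturality give $\Theta Q_l^*\Theta^{-1}=Q'_{-l}$. The second gives $\Theta E^*\Theta^{-1}=E'$, because the braiding commutes with $e_{Z'}$. Hence
$$\Tr(EQ_0EQ_1EQ_2)=\Tr(Q'_{-2}E'Q'_{-1}E'Q'_0E')=\Tr(E'Q'_0E'Q'_1E'Q'_2).$$
The result follows from (\ref{traces}). \qed

We may now write $\tau(K)$ for $\tau(Z,K)$.

\begin{prop}\label{values}
The numbers $\tau(J)$ and $\tau(J^2)$ are distinct. They are complex conjugates of each other if $d=1+\sqrt3$, and both are real if $d=1-\sqrt3$.
\end{prop}

\pf Form the $P_l$ with $K=J$, and put $t=1/d$. Then $\tau(J)=\tr(P_0P_1P_2)$ and $\tau(J^2)=\tr(P_0P_2P_1)$. Since the $P_l$ have rank one,
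$$\tau(J)\tau(J^2)=\tr(P_0P_1)\tr(P_1P_2)\tr(P_2P_0)=t^3.$$
Any $2\times2$ matrices $x,y,z$ satisfy
$$\tr(xyz)+\tr(xzy)=\tr x\tr(yz)+\tr y\tr(xz)+\tr z\tr(xy)-\tr x\tr y\tr z.$$
So $\tau(J)+\tau(J^2)=3t-1$. The two numbers are therefore the roots of a real quadratic polynomial with discriminant
$$(3t-1)^2-4t^3=(1-t)^2(1-4t).$$
If $d=1+\sqrt3$ then $1-4t=3-2\sqrt3<0$. If $d=1-\sqrt3$ then $1-4t=3+2\sqrt3>0$. \qed

\section{Applications to $W$-algebras}

In this section we realize the categories of Section 3 by $W_3$ minimal models and construct the examples. Throughout, $q$ and $q_i$ denote integers which are at least $11$ and prime to $12$. Set
$$\varepsilon(q)=\begin{cases}-1&\mbox{if }q\equiv\pm1\pmod{12},\\ \phantom{-}1&\mbox{if }q\equiv\pm5\pmod{12}.\end{cases}$$

Let $W(q)$ be the simple principal $W$-algebra of $\mathfrak{sl}_3$ at level $-3+12/q$. We need the following facts about it.

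(W1) It is strongly regular [A1], [A2], of central charge $c(q)=50-2q-288/q$. It is strongly generated by $\omega$ and a primary vector $w$ of weight $3$. A simple module is determined by the eigenvalues $(h,u)$ of the zero modes of $\omega$ and $w$ on its one-dimensional top level. The contragredient module has eigenvalues $(h,-u)$. (See [FZ], [FKW].)

(W2) The simple modules $X_\lambda$ with Kac labels $(\lambda,0)$, $\lambda\in P$, are pairwise nonisomorphic and obey the level $9$ fusion rules of $\mathfrak{sl}_3$ ([FKW], [AE], [C, Theorem 6.1]). The lowest weight of $X_{(r,s)}$ is
\begin{equation}\label{weights}
\frac{q\,\nu(r,s)}{36}-r-s.
\end{equation}

(W3) The quantum Drinfeld--Sokolov reductions which define $W(q)$ and the $X_\lambda$ can be carried out over $\mathbb Q$. So, with $w$ suitably scaled, $W(q)$ has an antilinear involution $\phi_0$ which fixes $w$ and satisfies $(\phi_0)_*X_\lambda\cong X_\lambda$.

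By (W2), the $X_\lambda$ generate a subcategory $\D$ of $\Rep W(q)$ of type $\zeta_0^q$. In this category
\begin{equation}\label{d}
d=1+2\cos(\pi q/6)=1-\varepsilon(q)\sqrt3.
\end{equation}
Let $U(q)$ be the simple extension of $W(q)$ given by the algebra $A$ of Lemma \ref{algebra}, and let $J_q,J_q^2$ be its simple currents $J,J^2$. By (\ref{weights}), the nontrivial summands of (\ref{A}) and the summands of (\ref{J}) have lowest weights
\begin{equation}\label{gaps}
q-5,\quad 2q-8,\quad 3q-9\qquad\mbox{and}\qquad \tfrac23q-4,\quad\tfrac53q-7
\end{equation}
respectively. All of these exceed $3$. In particular $U(q)$ is of CFT type, so it is strongly regular by Theorem \ref{known}.

\begin{thm}\label{block}
(1) Every linear automorphism $\phi$ of $U(q)$ satisfies $\phi_*J_q\cong J_q$.

(2) Every antilinear automorphism $\phi$ of $U(q)$ satisfies $\phi_*J_q\cong J_q^{\varepsilon(q)}$.

(3) $U(q)$ has an antilinear involution $\psi_q$.
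\end{thm}

\pf By (\ref{gaps}), $W(q)$ is the subalgebra generated by the vectors of weight at most $3$. So $\phi$ preserves it. A linear automorphism of $W(q)$ preserves the invariant bilinear form and the line of primary vectors of weight $3$, so it sends $w$ to $\pm w$. An antilinear one is the product of a linear one with $\phi_0$. By (W1) and (W3), the module $Z=\phi_*X$ is therefore $X$ or $X^*$.

By Lemma \ref{transport}, $\phi_*$ preserves $\D$, fixes $X_{(1,1)}$, and sends $S_X$ to $S_Z$ and $e_X$ to $e_Z$. The module $K=\Phi(J)$ is a simple local $A$-module in $\D$ different from $A$, so it is $J$ or $J^2$. Thus $\Phi$ carries the modules $R,T,M_l$ and the idempotents $E,Q_l$ attached to $(X,J)$ to those attached to $(Z,K)$. It induces a linear or antilinear bijection between the two spaces $H$. Since $\kappa$ is real, this bijection intertwines the operators $P_l$.

Using Lemma \ref{dual}, we get $\tau(K)=\tau(J)$ if $\phi$ is linear, and $\tau(K)=\overline{\tau(J)}$ if $\phi$ is antilinear. Now (1) and (2) follow from Proposition \ref{values} and (\ref{d}).

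Finally, $(\phi_0)_*A$ is a connected \'etale algebra with underlying object (\ref{A}). By Lemmas \ref{algebra} and \ref{transport}, $\phi_0$ extends to an antilinear automorphism $\psi_q$ of $U(q)$. Its square is an automorphism of the algebra $A$, so it is the identity. \qed

Fix ${\bf q}=(q_1,\dots,q_n)$. The algebra $U=U(q_1)\otimes\cdots\otimes U(q_n)$ is strongly regular (see [DLM2]). Fusion rules for tensor products are multiplicative [ADL], so the modules
$$J^\gamma=J_{q_1}^{\gamma_1}\otimes\cdots\otimes J_{q_n}^{\gamma_n}\qquad(\gamma\in\F_3^n)$$
form a group of simple currents. By (\ref{gaps}), the weights of $J^\gamma$ lie in $\frac23\sum q_i\gamma_i^2+\Z$. Call a linear code $C\subset\F_3^n$ {\em isotropic} if $\sum q_i\gamma_i^2=0$ in $\F_3$ for all $\gamma\in C$. For such a code, Lemma \ref{sce} gives a strongly regular vertex operator algebra
$$V_C=\bigoplus_{\gamma\in C}J^\gamma.$$

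Let $S({\bf q})$ be the group of permutations $\pi$ with $q_{\pi(i)}=q_i$ for all $i$. It acts on codewords by $(\pi\gamma)_{\pi(i)}=\gamma_i$. Put
$$\bar\gamma=(\varepsilon(q_1)\gamma_1,\dots,\varepsilon(q_n)\gamma_n),\qquad \overline C=\{\bar\gamma\mid\gamma\in C\}.$$
This operation commutes with $S({\bf q})$ and preserves isotropy. Let $\omega^i$ be the conformal vector of the $i$th factor of $U$, with modes $L^i(m)$.

\begin{lem}\label{rigid}
Let $C,D$ be isotropic codes and let $\phi:V_C\to V_D$ be a linear or antilinear isomorphism. Then there is $\pi\in S({\bf q})$ with $\phi(\omega^i)=\omega^{\pi(i)}$ for all $i$. Moreover $D=\pi C$ if $\phi$ is linear, and $D=\pi\overline C$ if $\phi$ is antilinear.
\end{lem}

\pf By (\ref{gaps}), the weight two space of either algebra has basis $\omega^1,\dots,\omega^n$, and $\omega^i_1\omega^j=2\delta_{ij}\omega^i$. The vectors $\omega^i/2$ are the primitive idempotents of this algebra, so $\phi$ permutes them by some $\pi$. Since $\omega^i_3\omega^i=\frac12c(q_i){\bf 1}$ and $c(q_i)$ is real, $c(q_{\pi(i)})=c(q_i)$. Now $c(q)=c(q')$ forces $q=q'$ or $qq'=144$, and the $q_i$ are odd. Hence $\pi\in S({\bf q})$.

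The kernel of $L(-1)$ is $\C{\bf 1}$ on $W(q)$ and is zero on every other simple $W(q)$-module [LL, Section 4.7]. An isotropic code has no word with exactly one nonzero entry. It follows that the $i$th factor of $U$ is recovered inside $V_C$ or $V_D$ as
$$U(q_i)=\bigcap_{j\ne i}\ker L^j(-1).$$
So $\phi$ preserves $U$. It acts there as the product of $\pi$ with a tensor product of linear, respectively antilinear, automorphisms of the factors. By Theorem \ref{block}, the $U$-submodule $\phi(J^\gamma)$ of $V_D$ is isomorphic to $J^{\pi\gamma}$, respectively $J^{\pi\bar\gamma}$. The modules $J^\gamma$ are pairwise nonisomorphic, and the lemma follows. \qed

\begin{thm}\label{codes}
Let $C$ and $D$ be isotropic codes.

(1) $V_C\cong V_D$ if and only if $D=\pi C$ for some $\pi\in S({\bf q})$.

(2) The complex conjugate of $V_C$ is isomorphic to $V_{\overline C}$.

(3) $V_C$ has a real form if and only if $\overline C=\pi C$ for some $\pi\in S({\bf q})$ with $\pi^2=1$.
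\end{thm}

\pf Part (1) follows from Lemma \ref{rigid} and the uniqueness in Lemma \ref{sce}.

Let $\psi=\psi_{q_1}\otimes\cdots\otimes\psi_{q_n}$. Then $\psi_*V_C$ is a simple extension of $U$ whose underlying vertex operator algebra is $\overline{V_C}$. By Theorem \ref{block} its summands are the $J^{\bar\gamma}$ with $\gamma\in C$. Lemma \ref{sce} gives (2).

The condition in (3) is necessary by Lemma \ref{rigid}. Conversely, suppose that it holds. Then $\pi\psi$ is an antilinear involution of $U$ which permutes the $J^\gamma$ with $\gamma\in C$. By Lemmas \ref{transport} and \ref{sce}, it extends to an antilinear automorphism $\phi$ of $V_C$. Since $\phi^2$ is trivial on $U$, it acts on the $J^\gamma$ through a character of $C$. So $\phi^6=1$, and $\phi^3$ is an antilinear involution. \qed

\begin{ex}\label{ex1}\rm
Let ${\bf q}=(q_1,q_2)$ with $q_1\equiv1$ and $q_2\equiv5\pmod{12}$. The code $C$ spanned by $(1,1)$ is isotropic, since $3$ divides $q_1+q_2$. The group $S({\bf q})$ is trivial, and $\overline C$ is spanned by $(-1,1)$. By Lemma \ref{rigid},
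$$V_C=\bigl(U(q_1)\otimes U(q_2)\bigr)\oplus\bigl(J_{q_1}\otimes J_{q_2}\bigr)\oplus\bigl(J_{q_1}^2\otimes J_{q_2}^2\bigr)$$
has no antilinear automorphism. For ${\bf q}=(13,17)$ the central charge is $\frac{24}{13}-\frac{16}{17}=\frac{200}{221}$. Infinitely many central charges occur as ${\bf q}$ varies.
\end{ex}

\begin{ex}\label{ex2}\rm
Let ${\bf q}=(19,13,13,13,13,25,25,25,25)$. Let $C$ be the image of $\F_3^3$ under the following linear forms $\ell_1,\dots,\ell_9$ in the coordinates $x,y,z$:
\begin{gather*}
z;\qquad z+x,\quad z-x,\quad -z+y,\quad -z-y;\\
z+(x+y),\quad z-(x+y),\quad -z+(x-y),\quad -z-(x-y).
\end{gather*}
Every $q_i$ is $1$ modulo $3$, and $\sum\ell_i^2=9z^2+6x^2+6y^2=0$. So $C$ is isotropic.

A permutation $\pi\in S({\bf q})$ satisfies $\overline C=\pi C$ if and only if there is a linear automorphism $g$ of the space of linear forms with $g\ell_i=\varepsilon(q_i)\ell_{\pi(i)}$ for all $i$. Here $\varepsilon(19)=1$ and $\varepsilon(13)=\varepsilon(25)=-1$. So the conditions on $g$ are that $gz=z$ and that $g$ sends each of the two groups of four forms onto its negative.

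Among the negatives of the first group, the only pair of distinct forms with sum $2z$ is $z\pm y$. Hence $gx=\pm y$, and then $gy=\pm x$. The second group gives $g(x+y)=\pm(x-y)$ in the same way. Therefore $(gx,gy)=\pm(y,-x)$, and both of these maps satisfy the conditions. In each case $g^2\ne1$. Since $g^2\ell_i=\ell_{\pi^2(i)}$, we get $\pi^2\neq1$. By Theorem \ref{codes}, $V_C$ is isomorphic to its complex conjugate and has no real form.
\end{ex}

Examples \ref{ex1} and \ref{ex2} prove the result announced in the introduction.

\begin{thm}\label{main}
There are infinitely many strongly regular vertex operator algebras which are not isomorphic to their complex conjugates, and so have no real form. There is also a strongly regular vertex operator algebra which is isomorphic to its complex conjugate and has no real form.
\end{thm}

\begin{rem}\rm
By (\ref{J}), the algebras $V_C$ and $V_{\overline C}$ are isomorphic as modules for $W(q_1)\otimes\cdots\otimes W(q_n)$, which is defined over $\mathbb Q$. The obstruction therefore cannot be seen in characters or branching rules. The construction needs a non-unitary factor $W(q)$ with $q\equiv\pm5\pmod{12}$, and it leaves open whether every holomorphic vertex operator algebra has a real form. We also do not address the second part of [M, Problem 1], which concerns the signature of a real form when one exists.
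\end{rem}

\end{document}
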